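# Conditional squeezing of a levitated particle beyond the thermal diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne detection of the light leaving an optomechanical cavity can squeeze the motion of a hot levitated particle. With linear processing of the photocurrent and fixed optical parameters, the tolerable bath occupation is proportional to the mechanical quality factor $Q_m$. We show that this limit can be exceeded in a dilute gas, whose separate collisions are revealed by the same photocurrent. Comparing a few temporal modes raises the tolerable occupation to order $Q_m^{5/2}/(\ln Q_m)^{3/2}$ with every run kept, and no processing of the photocurrent scales better. Rejecting a small fraction of runs gives $Q_m^{5/2}$, which is optimal among all measurements of the emitted light. These results hold for any initial temperature, without the rotating wave or adiabatic approximation. With a broadband position readout, heralded squeezing survives at arbitrarily high gas temperature.

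## I. Introduction

Levitated particles have entered the quantum regime. Their motion has been cooled to the ground state [2,3], and cooled particles have been squeezed by modulating the trap [4,5]. Squeezing by measurement is a complementary route that needs no precooling.

Rakhubovsky, Moore and Filip [1] showed that a blue-detuned pulse [6] followed by homodyne detection squeezes a particle of any initial occupation. The obstacle they found is the bath, whose occupation must satisfy $n_{\rm th}\lesssim Q_m$. Conditional squeezing has also been analyzed for backaction-evading detection [7,8] and for optimal filtering and feedback beyond the rotating wave approximation [9–11]. In particular, Meng *et al.* [9] showed that a sufficiently fast measurement tolerates $n_{\rm th}>Q_m$. All these works model the bath as Gaussian noise, for which a linear filter is optimal. The bath then enters through its heating rate, so at fixed optical parameters the tolerable occupation remains proportional to $Q_m$.

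In ultrahigh vacuum, however, the gas acts through rare collisions [12], and many runs contain none [13,14]. Single collisions can now be resolved [15–17], and filters have been designed to estimate their size [18]. Rarity alone does not help squeezing, because the few runs with a collision carry the whole diffusive variance. Collisions must be identified from the record, and the most recent ones have barely affected it.

In this paper we determine how much can be gained nonetheless. We keep the setup of Ref. [1] and change only the processing of the photocurrent. We derive matching upper and lower bounds on the variance added by the gas, which raise the exponent of $Q_m$ in the critical occupation from $1$ to $5/2$. In the adiabatic regime we obtain an explicit bound that grows only logarithmically with temperature.

The statistical tools are borrowed. Our comparison of temporal modes adapts Lepski's method and the intersection of confidence intervals [19], and the logarithmic cost of such adaptation is known in regression [20]. The adiabatic bound uses Duncan's identity [21]; logarithmic error laws also occur in the filtering of jump Markov chains [22]. To our knowledge, the resulting limits on squeezing are new.

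## II. Pulsed optomechanics in a dilute gas

In this section we set up the dynamics and define the figure of merit. The particle has frequency $\omega$ and quadratures $x,p$. The cavity has amplitude decay rate $\kappa$ and quadratures $X,Y$. We use $[x,p]=[X,Y]=2i$, so the ground state has unit variance.

A top-hat pump with detuning $\Delta$ provides a coupling $g$ for $0\le t\le\tau$. The blue sideband is $\Delta=-\omega$, but any detuning is allowed. In the frame of the cavity resonance, with $\theta=\Delta(t-\tau)$, the linearized Langevin equations are

$$
\begin{aligned}
\dot X&=-\kappa X-2gx\sin\theta+\sqrt{2\kappa}\,X^{\rm in},\\
\dot Y&=-\kappa Y+2gx\cos\theta+\sqrt{2\kappa}\,Y^{\rm in},\\
\dot x&=\omega p,\\
\dot p&=-\omega x+2g(X\cos\theta+Y\sin\theta)+\sqrt{D_0}\,\zeta+\sum_i\xi_i\,\delta(t-t_i).
\end{aligned}\tag{1}
$$

Homodyne detection with efficiency $\eta$ gives the photocurrent

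$$
I=\sqrt\eta\,\big(\sqrt{2\kappa}\,Y-Y^{\rm in}\big)+\sqrt{1-\eta}\,Y^{\rm vac}.\tag{2}
$$

The noises $X^{\rm in},Y^{\rm in},Y^{\rm vac},\zeta$ are Gaussian and white with unit strength. The rate $D_0$ collects all truly diffusive heating, such as photon recoil. Initially the cavity is in vacuum and the particle is thermal, with arbitrary occupation $n_0$.

Collisions occur at Poisson times $t_i$ with rate $R$. The kicks $\xi_i$ are independent with variance $q^2$, and $\xi_i/q$ has a fixed, symmetric, bounded density. This is the Langevin form of collisional decoherence for a particle of mass $M$ much larger than the molecular mass $m$ [12]. Friction during the pulse is neglected. The gas heats the particle at the same rate as a thermal bath with damping $\gamma=\omega/Q_m$ when

$$
Rq^2=4\gamma n_{\rm th}.\tag{3}
$$

For specular reflection from a sphere, the mean squared momentum transfer along one axis is $\frac83mk_BT$. Then

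$$
q^2=\frac{16}{3}\frac mM\,n_{\rm th},\qquad R=\frac34\frac Mm\frac{\omega}{Q_m}.\tag{4}
$$

The diffusive bath is the limit $R\to\infty$ at fixed $Rq^2$.

A protocol assigns an estimate $F$ to each record and accepts the run with overall probability $P$. Its figure of merit is

$$
V=\big\langle (x(\tau)-F)^2\big\rangle_{\rm accepted}.\tag{5}
$$

Displacing the particle by $-F$ leaves a state with $\langle x^2\rangle=V$, so $V<1$ excludes every mixture of coherent states. We write $V_{\rm opt}$ for the minimum of $V$ with $P=1$, which is the mean conditional variance. Since $x(\tau)$ commutes with the photocurrent, their joint statistics follow from Eqs. (1) and (2) read as classical stochastic equations.

If $F$ is linear in the record and all runs are kept, $V$ depends only on second moments, and hence on the gas only through $Rq^2$. The diffusive theory therefore gives the performance of the best linear filter in a collisional gas as well. The two can be compared on the same physical system.

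## III. A ladder of temporal modes

Let $\hat x$ be the temporal mode of the photocurrent that optimally estimates $x(\tau)$ when there is no gas, that is, the Kalman estimate. Its error $e$ has variance $V_0$. By linearity, in the presence of the gas

$$
x(\tau)-\hat x=e+B,\qquad B=\sum_i\xi_i\,\psi(a_i),\tag{6}
$$

where $a_i=\tau-t_i$ is the age of a collision and $\psi$ is a response function. The Gaussian error $e$ is independent of the gas-free record and of the collisions. It is therefore independent of the actual record, and every protocol obeys

$$
V=V_0+\big\langle(F-x_*)^2\big\rangle_{\rm accepted},\qquad x_*=\hat x+B.\tag{7}
$$

The task is to estimate $x_*$.

For this we use shorter modes. Below, $c$ and $C$ denote positive constants that depend at most on the shape of the kick distribution. The time $t_c\le\tau/4$ depends on $\omega,\kappa,g,\Delta,\eta,D_0,\tau$, but not on $n_0$, $R$ or $q$.

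For each $t\le t_c$, Appendix A constructs a mode $\hat x_t$ supported on the last interval of length $t$, whose error is insensitive to everything earlier. This error is $x(\tau)-\hat x_t=e_t+B_t$, where $e_t$ is Gaussian and $B_t$ contains only the kicks of age below $t$. With $K=\eta g^2\kappa$,

$$
\langle e_t^2\rangle\le\sigma^2(t)\equiv\frac{C}{Kt^3},\qquad
\langle B_t^2\rangle\le CRq^2\omega^2t^3.\tag{8}
$$

Choose a shortest duration $t_*\le t_c/2$ and form the ladder $t_n=2^nt_*$, $n=0,\dots,N$, with $t_c/2<t_N\le t_c$. A subscript $n$ will refer to the mode of duration $t_n$. For a parameter $\Lambda\ge2$, define the intervals

$$
J_n=[\hat x_n-z_n\sigma_n,\ \hat x_n+z_n\sigma_n],\qquad z_n^2=2\Lambda+2\min(n,N-n).\tag{9}
$$

We consider two protocols.

* **Clipping** keeps every run. Start from $\hat x$, move it to the nearest point of $J_N$, then of $J_{N-1}$, and so on down to $J_0$. The result is $F$.
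* **Heralding** accepts a run only if $\hat x$ lies in every $J_n$, and sets $F=\hat x$.

To analyze them, write $x_*-\hat x_n=W_n+B_n$, with $W_n=e_n-e$. The variable $W_n$ is a linear function of the gas-free record. It is thus Gaussian, independent of $e$ and of the collisions, and has variance $\langle e_n^2\rangle-V_0\le\sigma_n^2$.

Two facts control a clipping step. First, after the move into $J_n$, the distance to $x_*$ is at most $|W_n|+|B_n|+z_n\sigma_n$. Second, that distance is at most the larger of the previous distance and the distance from $x_*$ to $J_n$. If interval $n$ contains no collision, the latter equals $(|W_n|-z_n\sigma_n)_+$, whose mean square is at most $\sigma_n^2e^{-z_n^2/2}$.

In a run without collisions, clipping starts at $x_*$ and we use only the second fact. Otherwise let $n$ label the longest collision-free interval, with $n=0$ if there is none. We use the first fact at step $n$ and the second at all later steps.

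A given $n$ occurs with probability at most $Rw_n$, where $w_0=2t_*$, $w_N=\tau$, and $w_n=t_n$ otherwise. Moreover $B_n=0$ unless $n=0$. Averaging gives

$$
V_{\rm clip}\le V_0+\mathcal S+\sum_n\sigma_n^2e^{-z_n^2/2},\tag{10}
$$

where

$$
\mathcal S=3\langle B_{t_*}^2\rangle+3R\sum_nw_n(1+z_n^2)\sigma_n^2.\tag{11}
$$

In a heralded run no move takes place, so the first fact suffices. A collision-free run fails test $n$ with probability at most $e^{-z_n^2/2}$. Hence

$$
V_{\rm her}\le V_0+\frac{\mathcal S}{P},\qquad P\ge e^{-R\tau}\big(1-4e^{-\Lambda}\big).\tag{12}
$$

## IV. Conditional squeezing in the adiabatic regime

We first consider a cavity that follows the particle instantaneously. On the blue sideband, with the rotating wave approximation and $G=g^2/\kappa$, the measured slow quadrature $X_m$ obeys

$$
\begin{aligned}
\dot X_m&=GX_m+\sqrt{2G}\,Y^{\rm in}+\sqrt{D_0/2}\,\zeta+\sum_i\xi_i'\,\delta(t-t_i),\\
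I&=\sqrt{2\eta G}\,X_m+\sqrt\eta\,Y^{\rm in}+\sqrt{1-\eta}\,Y^{\rm vac}.
\end{aligned}\tag{13}
$$

The projected kicks $\xi_i'$ have random phases and variance $q^2/2$. This is the adiabatic amplifier of Ref. [1] with collisions in place of diffusion.

Without the gas, the conditional variance satisfies $\dot V_0=2G(V_0+1)+D_0/2-2\eta G(V_0+1)^2$. It tends, uniformly in $n_0$, to

$$
V_\infty(D_0)=\frac{\sqrt{1+\eta D_0/G}+1-2\eta}{2\eta}.\tag{14}
$$

With the gas, the best linear filter tends to $V_\infty(D_0+Rq^2)$, which grows as $\sqrt{n_{\rm th}}$.

Suppose $V_\infty(D_0)<1$, and let $V_{\rm opt}(t)$ refer to a pulse of duration $t$. Appendix B shows that, for every $n_0$,

$$
\frac1\tau\int_0^\tau\!\big[V_{\rm opt}(t)-V_0(t)\big]dt\le
\frac{R}{\eta G}\left[2+\ln\!\Big(1+\frac{\eta Gq^2}{12R}\Big)+\frac12\ln\!\Big(1+\frac{\eta q^2}{2}\Big)\right].\tag{15}
$$

Here $\tau$ is any multiple of the short time $\epsilon=12/(\eta Gq^2)$. No run is rejected, and the square root of the temperature has become a logarithm.

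As an example take $\eta=1$, $D_0=0$ and $q^2=2000$. By Eq. (4), this roughly describes a silica sphere in room-temperature nitrogen, of radius 10 nm at 85 kHz or of radius 70 nm at 250 Hz. For $R=G/30$ the best linear filter gives $V=3.6$, whereas Eq. (15) guarantees $V<0.47$ for suitable long pulses. Linear processing loses squeezing at $R=G/250$, while Eq. (15) still guarantees it at $R=G/14$. The tolerable pressure thus rises more than seventeenfold. Equation (13) describes the cavity on the time scale $\epsilon$ only if $\kappa\epsilon\gg1$; Sec. V removes this restriction.

Heralding can eliminate the temperature dependence altogether. Consider the broadband position measurement of Ref. [9], which also describes free-space detection and involves no rotating wave approximation:

$$
\dot x=\omega p,\qquad \dot p=-\omega x+\sqrt{D_1}\,\zeta+\sum_i\xi_i\,\delta(t-t_i),\qquad I=\sqrt k\,x+\zeta'.\tag{16}
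$$

Here $D_1$ includes the backaction and $\zeta'$ is independent unit white noise. Section III applies with $\sigma^2(t)=C/(kt)$, and with $t_c$ now depending on $\omega,k,D_1,\tau$. Choose $t_*=(kq^2\omega^2)^{-1/3}$, which is below $t_c/2$ for all large $q$. Then $\langle B_{t_*}^2\rangle\le CR/k$.

Each rung contributes at least of order $R/k$ to Eq. (11). We can improve on this, because a large kick rarely passes the test. Suppose that the latest collision has age $a\in(t_n,t_{n+1}]$ with $0<n<N$. Acceptance requires $|B-W_n|\le z_n\sigma_n$.

Fix all random variables except the size of that kick. Its density is at most $C/q$, and $\psi(a)\ge\omega a/2$ by Appendix A. The acceptance probability is therefore at most

$$
\frac{Cz_n\sigma_n}{q\omega t_n}\le Cz_n2^{-3n/2}.
$$

This factor multiplies term $n$ in Eq. (11), and the sum converges uniformly in $N$. Since $z_0^2=z_N^2=2\Lambda$, the two end terms are at most $C\Lambda(R/k)(\tau/t_c)$. We obtain

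$$
V_{\rm her}\le V_0+C\Lambda^{3/2}\,\frac{\tau}{t_c}\,\frac{R}{kP},\tag{17}
$$

with $P$ as in Eq. (12). The added variance is bounded independently of $q$ and $n_0$. If the gas-free measurement squeezes the particle, then below a fixed collision rate it does so at arbitrarily high gas temperature.

## V. Conditional squeezing with the full cavity dynamics

We now return to Eq. (1) without approximations. A kick first displaces the particle, then the cavity field, and only then the output. It stays hidden in the shot noise for a time of order

$$
t_h=(Kq^2\omega^2)^{-1/5}.\tag{18}
$$

Hidden collisions occur with probability of order $Rt_h$ and shift the position by about $q\omega t_h$. This suggests that the variance added by the gas is of order

$$
\mathcal E=Rq^2\omega^2t_h^3=R\,(q\omega)^{4/5}K^{-3/5}.\tag{19}
$$

The following three bounds make this precise. They hold for every $n_0$. We set $t_*=\Lambda^{1/5}t_h$ and assume $t_*^2\le t_c^3/\tau$, which is the regime of large kicks.

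*Heralding.* For any $\Lambda\ge2$, with $P$ as in Eq. (12),

$$
V_{\rm her}\le V_0+C\Lambda^{3/5}\mathcal E/P.\tag{20}
$$

*All runs kept.* If $R\tau\le1$ and $\Lambda=\ln[1/(Rt_h)]\ge2$, then

$$
c\Lambda^{3/5}\mathcal E\le V_{\rm opt}-V_0\le V_{\rm clip}-V_0\le C\Lambda^{3/5}\mathcal E.\tag{21}
$$

*Arbitrary measurements.* Allow any lossless measurement of the light emitted up to time $\tau$, including photon counting. Let its outcome decide whether the run is accepted and which mechanical quadrature replaces $x$ in Eq. (5). If $t_h\le t_c$ and $Rt_h\le P/2$, then

$$
V\ge cP^{6/5}\eta^{3/5}\mathcal E.\tag{22}
$$

The product $\eta^{3/5}\mathcal E$ is the value of $\mathcal E$ at unit efficiency.

The lower bounds are proved in Appendix C. For the upper bounds, insert Eq. (8) into Eq. (11). The rungs with $n<N$ contribute at most

$$
\frac{CR}{Kt_*^2}\sum_n4^{-n}(1+2\Lambda+2n)\le\frac{CR\Lambda}{Kt_*^2}.
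$$

The top rung contributes at most $CR\Lambda\tau/(Kt_c^3)$, which obeys the same bound by our assumption on $t_*$. Therefore

$$
\mathcal S\le CR\left[q^2\omega^2t_*^3+\frac{\Lambda}{Kt_*^2}\right]=2C\Lambda^{3/5}\mathcal E,
$$

which proves Eq. (20). For clipping, $e^{-\Lambda}=Rt_h\le Rt_*$. The last sum in Eq. (10) is then at most $CR/(Kt_*^2)$, which proves the upper bound in Eq. (21).

These bounds determine the critical occupation $n^{\rm crit}$, the largest $n_{\rm th}$ for which $V<1$ is attainable. Fix the mass ratio and the optical parameters, and suppose that $V_0$ stays below a constant smaller than one. The particle may be precooled or may start at $n_0=n_{\rm th}$. Appendix A shows that the supposition holds for all $n_0$ at once if the drive is strong enough.

For linear filters, $V$ depends only on $Rq^2$. Applying Eq. (22) with $R=1/\tau$ shows that it diverges with $Rq^2$. By Eq. (3), $n^{\rm crit}$ is then at most proportional to $Q_m$, as in the diffusive theory.

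For nonlinear processing, Eq. (4) gives $\mathcal E\propto n_{\rm th}^{2/5}/Q_m$. Near and above the threshold, the conditions on $t_*$, $R\tau$ and $Rt_h$ hold for large $Q_m$. At the threshold, $\ln[1/(Rt_h)]$ is of order $\ln Q_m$. Writing $\asymp$ for equality up to factors independent of $Q_m$, we find as $Q_m\to\infty$

$$
n^{\rm crit}\asymp
\begin{cases}
Q_m^{5/2}/(\ln Q_m)^{3/2}, & \text{homodyne record, all runs kept},\\[2pt]
Q_m^{5/2}, & \text{acceptance probability at least a fixed } P_0\in(0,1).
\end{cases}\tag{23}
$$

The second line is attained by homodyne detection and cannot be improved by any other measurement of the emitted light. Equivalently, at a given temperature the tolerable collision rate with heralding falls as $q^{-4/5}$ instead of $q^{-2}$.

## VI. Conclusion

We have shown that the proportionality between the critical occupation and $Q_m$ is a property of linear filtering when the bath is a dilute gas. Comparing temporal modes of different durations raises the exponent to $5/2$, up to a sharp logarithmic factor if every run is kept. The remaining limit comes from collisions too recent to have marked the output light. A broadband readout reveals them as fast as they displace the particle, and heralding then removes the temperature limit.

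The gain requires kicks well above the zero-point momentum, and so favors light particles and soft traps. A silica sphere of radius 70 nm at 180 kHz has $q^2\approx3$ at room temperature, and our bounds promise no gain there. Recoil heating is unaffected and remains in $V_0$. The constants in Eqs. (17) and (20)–(22) have not been optimized. We have also assumed a harmonic trap, linearized coupling and a top-hat pump; the limits for shaped drives and modulated traps remain open.

## Appendix A: Short temporal modes

Fix a duration $t$ and label the instant $\tau+ut$ by $u\in[-1,0]$. Put $\tilde Y=Y/(2gt)$, $\tilde p=\omega tp$ and $\tilde X=2g\omega t^2X$. With primes denoting $d/du$, the noiseless part of Eq. (1) becomes

$$
\begin{aligned}
\tilde Y'&=x\cos\theta-\kappa t\tilde Y, & x'&=\tilde p,\\
\tilde p'&=\tilde X\cos\theta-\omega^2t^2x+4g^2\omega t^3\tilde Y\sin\theta, &
\tilde X'&=-\kappa t\tilde X-4g^2\omega t^3x\sin\theta.
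\end{aligned}\tag{A1}
$$

Here $|\theta|\le|\Delta|t$. A noiseless solution has $\tilde Y(u)=\boldsymbol\phi(u)^{\rm T}\mathbf z$, where $\mathbf z=(\tilde Y,x,\tilde p,\tilde X)^{\rm T}$ at $u=0$.

As $\kappa t$, $\omega t$, $|\Delta|t$ and $g^2\omega|\Delta|t^4$ tend to zero, $\boldsymbol\phi$ tends uniformly to $(1,u,u^2/2,u^3/6)^{\rm T}$. These monomials are linearly independent. Once the four parameters are below a numerical constant, the matrix $\mathbb O=\int_{-1}^0\boldsymbol\phi\boldsymbol\phi^{\rm T}du$ therefore has a uniformly bounded inverse.

The signal in the photocurrent is $\sqrt{8K}\,t\tilde Y$, so we define

$$
\hat x_t=\frac{1}{\sqrt{8K}\,t}\int_{-1}^0\big[\mathbb O^{-1}\boldsymbol\phi(u)\big]_2\,I(\tau+ut)\,du.\tag{A2}
$$

This returns $x(\tau)$ exactly on every noiseless solution. By linearity, its error contains only the inputs during the interval, each with a bounded weight in the rescaled variables. Their strengths are:

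* $1/(8Kt^3)$ for the shot noise;
* $\kappa/(2g^2t)\le(\kappa t)^2/(2Kt^3)$ for the noise in $\tilde Y$;
* $8g^2\omega^2\kappa t^5$ for the noise in $\tilde X$;
* $D_0\omega^2t^3$ and $Rq^2\omega^2t^3$ for the diffusion and the kicks in $\tilde p$.

Hence $\langle B_t^2\rangle\le CRq^2\omega^2t^3$ and

$$
V_0\le\langle e_t^2\rangle\le C\left[\frac1{Kt^3}+g^2\omega^2\kappa t^5+D_0\omega^2t^3\right].\tag{A3}
$$

For small $t_c$ the first term dominates, which proves Eq. (8). Taking $t$ to be a small multiple of $g^{-1/2}$ also shows that $\sup_{n_0}V_0\to0$ as $g\to\infty$ with the other parameters fixed.

For Eq. (16), the same construction with $(x,\tilde p)$ and the monomials $(1,u)$ gives $\langle e_t^2\rangle\le C[1/(kt)+D_1\omega^2t^3]$ and the same bound on $B_t$.

We also need the response of the Kalman filter to a recent kick. The other rows of $\mathbb O^{-1}$, used on slightly earlier intervals, estimate all quadratures at any time near $\tau$ with errors independent of $n_0$. The Kalman covariance and gain are therefore bounded near $\tau$, uniformly in $n_0$.

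Let $\mathbf s$ be the filter error caused by a unit kick of age $a$. It obeys the noiseless Eq. (1), with a bounded correction proportional to $s_Y$. At a time $a'\le a$ after the kick,

$$
s_x=\omega a'[1+O(a)],\qquad s_Y=g\omega a'^2[1+O(a)].
$$

The innovation, which is the photocurrent minus its gas-free Kalman prediction, is white noise shifted by $\xi\sqrt{2\kappa\eta}\,s_Y$. Denote the $L^2$ norm of this shift by $\rho$. After reducing $t_c$ if necessary,

$$
\psi(a)\ge\omega a/2,\qquad \rho^2\le\xi^2K\omega^2a^5\qquad(a\le t_c).\tag{A4}
$$

The first inequality also holds for Eq. (16), where the correction is proportional to $s_x$.

## Appendix B: Information carried by the collisions

Duncan's identity [21] concerns a signal $y$ of finite mean energy observed in independent unit white noise. It states that the mutual information $\mathcal I$ between signal and record on $[0,\tau]$ is half the time integral of the optimal causal mean squared error in $y$.

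For Eq. (13), the innovation is such a record, with $y=\sqrt k\,B(t)$ and $k=2\eta G$. By Eq. (7),

$$
\int_0^\tau[V_{\rm opt}(t)-V_0(t)]\,dt=2\mathcal I/k,\tag{B1}
$$

where $\mathcal I$ is also the information between the collisions and the photocurrent.

Increasing the initial variance adds independent noise to the photocurrent and cannot increase $\mathcal I$. We may therefore bound $\mathcal I$ using the initial variance $V_\infty(D_0)<1$. The filter is then stationary. A kick at $t'$ produces the response $\psi_{t'}(t)=e^{-\lambda(t-t')}$ for $t>t'$, with $\lambda=\sqrt{G^2+\eta GD_0}\ge G$.

Divide the pulse into slots of length $\epsilon$. Then $\mathcal I$ is at most the entropy of the collision counts in the slots plus the information that remains once they are known. Each count has mean $\mu=R\epsilon$. Its entropy is at most that of a geometric distribution with this mean, and thus at most $\mu[1+\ln(1+1/\mu)]$.

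Given the counts, the signal has a covariance operator $\mathbb S$ and carries at most the Gaussian information $\frac12\ln\det(1+\mathbb S)$. Each collision adds to $\mathbb S$ the term

$$
\tfrac12kq^2\big(\bar\psi\bar\psi^{\rm T}+\mathbb C\big),
$$

where $\bar\psi$ and $\mathbb C$ are the mean and covariance of $\psi_{t'}$ for $t'$ uniform in its slot. We have $\|\bar\psi\|^2\le1/(2G)$. Since $\|\psi_{t'}-\psi_{t''}\|^2\le|t'-t''|$, we also have $\operatorname{Tr}\mathbb C\le\epsilon/6$.

On positive operators, $\ln\det(1+\cdot)$ is subadditive and bounded by the trace. The mean number of collisions is $R\tau$, so

$$
\mathcal I\le R\tau\left[1+\ln\Big(1+\frac1{R\epsilon}\Big)+\frac12\ln\Big(1+\frac{\eta q^2}{2}\Big)+\frac{\eta Gq^2\epsilon}{12}\right].\tag{B2}
$$

Setting $\epsilon=12/(\eta Gq^2)$ gives Eq. (15).

## Appendix C: Lower bounds

Choose $c_2\ge1$ so that kicks with $|\xi|\le c_2q$ carry at least half of the variance $q^2$. Choose $c_1>0$ so that $c_1q\le\xi\le c_2q$ has positive probability.

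**Homodyne detection with all runs kept.** Put $U=F-\hat x$, so that $V-V_0=\langle(U-B)^2\rangle$. Let $t'=c_2^{-2/5}t_*$. Consider the runs with exactly one collision, of age $a\in[t'/2,t']$ and size $\xi\in[c_1q,c_2q]$. Since $R\tau\le1$, they have probability at least $cRt_*$. By Eq. (A4), in each of them

$$
B\ge b\equiv c_1q\omega t'/4,\qquad \rho^2\le\Lambda.
$$

There are two cases.

1. For every such $(a,\xi)$, the event $U<b/2$ has probability at least $1/2$. These runs then contribute at least $cRt_*b^2$.
2. For some $(a,\xi)$, the event $U\ge b/2$ has probability above $1/2$. By the Neyman–Pearson lemma for a Gaussian shift, it has probability at least $\Phi(-\sqrt\Lambda)$ without collisions, where $\Phi$ is the normal distribution function. Now $\Phi(-\sqrt\Lambda)\ge c\Lambda^{1/5}e^{-\Lambda}=cRt_*$. The collision-free runs, which have $B=0$, then contribute at least $cRt_*b^2$.

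In both cases $V-V_0\ge cRq^2\omega^2t_*^3$, which is the lower bound in Eq. (21).

**Arbitrary measurements.** Fix a short time $t'\le t_c$. Let $\varrho_0$ be the joint state of the particle and the emitted light, given no collision of age below $t'$. Decompose the initial thermal state into coherent states and condition on the older collisions. This shows that $\varrho_0$ is a mixture of displaced copies of one Gaussian state, whose covariance is independent of $n_0$, $R$ and $q$.

An additional collision $(a,\xi)$ displaces both the particle and the light. By Eq. (1), the quadrature $x_\alpha=x\cos\alpha+p\sin\alpha$ moves by $\xi\chi_\alpha(a)$, where

$$
\chi_\alpha(a)=[\omega a+O(a^3)]\cos\alpha+[1+O(a^2)]\sin\alpha.
$$

The output quadratures move by $\xi h_X$ and $\xi h_Y$. At time $a'$ after the kick, $h_Y=\sqrt{2\kappa}\,g\omega a'^2[1+O(a)]$ and $h_X=O(a^3)$. This optical displacement is the unitary $e^{i\xi\mathcal O}$, with

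$$
\mathcal O=\tfrac12\int\big(h_YX^{\rm out}-h_XY^{\rm out}\big)dt.
$$

In each Gaussian component, the input vacuum contributes $\|h\|/2$ to the standard deviation of $\mathcal O$. The intracavity field contributes $O(\sqrt a)\|h\|$. Hence $\operatorname{Var}\mathcal O\le g^2\kappa\omega^2a^5$ for small $t_c$.

A unitary $e^{i\xi\mathcal O}$ changes a state by at most $|\xi|\sqrt{\operatorname{Var}\mathcal O}$ in trace distance. By convexity, for $|\xi|\le c_2q$ and $a\le t'$ the optical displacement changes $\varrho_0$ by at most

$$
\delta=c_2q\,(g^2\kappa\omega^2t'^5)^{1/2}.\tag{C1}
$$

Let the outcome determine $\alpha$, $F$ and the acceptance indicator $A\in\{0,1\}$. After the collision, the error $x_\alpha-F$ equals $Z+\xi\chi_\alpha(a)$. The joint law of $Z$ and the outcome is within $\delta$, in total variation, of the law of error and outcome in $\varrho_0$.

Set $w_a=A\min(\chi_\alpha(a)^2,\omega^2t'^2)$. The accepted squared error is at least $\xi^2w_a$ whenever $Z\xi\chi_\alpha\ge0$, and this holds for at least one sign of $\xi$. The two signs together therefore contribute at least

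$$
\xi^2\big(\langle w_a\rangle_0-2\delta\omega^2t'^2\big),\tag{C2}
$$

where $\langle\cdot\rangle_0$ refers to $\varrho_0$.

For small $t'$ and every $\alpha$, we have $\int_0^{t'}w_a\,da\ge c_0A\omega^2t'^3$ with $c_0=1/128$. Indeed, if $|\sin\alpha|\ge3\omega t'$, then $|\chi_\alpha|\ge\omega t'$ throughout. Otherwise $\chi_\alpha$ is monotonic with slope at least $\omega/2$ in magnitude, so $|\chi_\alpha|\ge\omega t'/8$ on at least half of the interval.

Choose $t'$ so that $\delta=c_0P/8$. Then $t'=cP^{2/5}\eta^{1/5}t_h\le t_h$, and $\langle A\rangle_0\ge P-Rt'\ge P/2$. Runs with exactly one collision of age below $t'$ have density $Re^{-Rt'}$ in $a$. Integrating Eq. (C2) over $a$ and over $0<\xi\le c_2q$ gives

$$
PV\ge Re^{-Rt'}\,\frac{q^2}{4}\,\omega^2t'^3\,\frac{c_0P}{4}.
$$

Since $Rt'\le1/2$, this is Eq. (22).
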